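\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\area}{area}

\title[Eremenko's question almost everywhere]{On Eremenko's question \\ for almost every escaping point \\ of an entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
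For every $\eps>0$ we construct an entire function $f$ such that each point of the plane, outside a set of Hausdorff dimension at most $1+\eps$, is by itself a component of the escaping set $I(f)$. All other components of $I(f)$ together have dimension one, the least possible value, and the Fatou set is empty. Thus Eremenko's conjecture can fail almost everywhere. In contrast, we prove that it holds at almost every escaping point of every entire function with a bounded set of singular values.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{escaping set} of a transcendental entire function $f$ is
\[ I(f):=\{z\in\C: f^n(z)\to\infty\}. \]
Eremenko \cite{E} conjectured in 1989 that this set has no bounded components. The conjecture and its uniform version can be considered one point at a time. For $z\in I(f)$, they assert the following.
\begin{enumerate}
\item[(a)] The component of $I(f)$ containing $z$ is unbounded.
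\item[(b)] The point $z$ lies in an unbounded closed connected set on which the iterates tend to infinity uniformly.
\end{enumerate}

Rippon and Stallard \cite{RS} proved (b) at all points of the \emph{fast escaping set} $A(f)$, a nonempty subset of $I(f)$. More is known in the Eremenko--Lyubich class $\B$ of transcendental entire functions whose critical and asymptotic values form a bounded set. For $f\in\B$, Rempe \cite{R07} proved (a) at every escaping point if the postsingular set is bounded, and (b) holds at every escaping point if $f$ has finite order \cite{RRRS}. However, (b) can fail in this class \cite{R16}.

The conjecture itself was disproved by Mart\'i-Pete, Rempe and Waterman \cite{MRW}, who realized any given full continuum as a component of an escaping set. Their examples lie outside $\B$. Each is built around one prescribed set, which is cut off from the rest of $I(f)$ by curves in an attracting basin. This leaves open whether the conjecture is true of \emph{typical} escaping points, or at least of a substantial part of $I(f)$. Our main result says that, in terms of dimension, nothing need survive beyond the theorem of Rippon and Stallard.

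\begin{thm}[Failure outside a set of dimension one]\label{thm:main}
For every $\eps>0$ there is a transcendental entire function $f$ with the following properties.
\begin{enumerate}
\item[(i)] $\C\setminus I(f)$ has Hausdorff dimension at most $1+\eps$.
\item[(ii)] The union of all components of $I(f)$ that contain more than one point has Hausdorff dimension one.
\end{enumerate}
In particular, $\{z\}$ is a component of $I(f)$ for almost every $z\in\C$, and the Julia set of $f$ is the whole plane.
\end{thm}

\begin{remark}
The value in (ii) is optimal, since $I(f)$ always has an unbounded component. It also follows that $A(f)$ has dimension one, although $I(f)$ has full measure. We know of no earlier counterexample to Eremenko's conjecture with empty Fatou set.
\end{remark}

In class $\B$ the opposite is true. If a null set is discarded, then the hypothesis on the postsingular set can be removed from Rempe's theorem, and (a) can be improved to (b).

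\begin{thm}[Eremenko's conjecture almost everywhere in class $\B$]\label{thm:B}
Let $f\in\B$. Then Lebesgue almost every $z\in I(f)$ satisfies \textup{(b)}. In particular, the union of the bounded components of $I(f)$ has zero area.
\end{thm}

Escaping sets in class $\B$ can have positive area \cite{McM}. By \cite{R16}, the word ``almost'' cannot be omitted from the first assertion. We do not decide whether (a) can fail at some point for a function in $\B$, a question raised in \cite{MRW}.

The proof of Theorem \ref{thm:main} uses approximation theory, which was brought into the subject in \cite{EL87}. From \cite{MRW} we take three ideas: a ladder of strips along which sets pass repeatedly near the origin, conformal stretching that keeps chosen points far away meanwhile, and unbounded separating sets of non-escaping points.

Two difficulties are new. First, there can be no attracting basin, so the separating sets must be made to oscillate. Second, and more seriously, an approximation theorem says nothing about the function outside the set of approximation, and a single attracting cycle created there would ruin the construction. We overcome this by adding a high power of a suitable entire function (Proposition \ref{prop:thin}). High powers of lemniscate polynomials were used to prescribe Julia sets in \cite{LY} and to locate critical points in \cite{G}; see \cite{BL} for another way to control critical values in Runge's theorem. As in \cite{RSt}, dimension one is reached by estimating the sets of orbits that avoid larger and larger disks.

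Theorem \ref{thm:B} combines a pullback argument of the kind used in \cite{R07,R16} with a Borel--Cantelli estimate for external addresses.

\subsection*{Background and Notation}
See \cite{BR} for a survey of the escaping set. We write $D(z,r)$ for the open disk, with $D(z,0)=\emptyset$, and set
\[ S_a:=\{|\im z|\le a\},\qquad R(x,y):=\{|\re z|\le x,\ |\im z|\le y\}. \]
Hausdorff measure and content are denoted by $\Hc^t$ and $\Hc^t_\infty$. The letters $c$ and $C$ in estimates stand for positive constants, which may change from line to line. For an entire function $g$ and a compact set $X$, let
\[ \Lambda(g,X):=\{z: g^n(z)\in X\text{ for all }n\ge0\}. \]

\section{Preliminaries}

A \emph{hole} of a closed set $L\subset\C$ is a bounded component of its complement. We call $L$ an \emph{Arakelyan set} if it has no holes and, for each closed disk $D$, the union of the holes of $L\cup D$ is bounded. Arakelyan's theorem (see \cite{RR}) states that a function continuous on such a set and holomorphic in its interior is a uniform limit on $L$ of entire functions.

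The second condition in the definition is unaffected by changing $L$ within a bounded set. By Janiszewski's theorem, adding to $L$ a disjoint compact set without holes gives another Arakelyan set.

\begin{lem}[Lemniscates]\label{lem:lemniscate}
Let $L\neq\emptyset$ be an Arakelyan set with finitely many components, and let $X\ne\emptyset$ be compact and disjoint from $L$. Then there is an entire function $P$ with $\sup_L|P|<1<\min_X|P|$.
\end{lem}
\begin{proof}
Let $L_b$ and $L_u$ be the unions of the bounded and of the unbounded components of $L$. Neither has holes. Hilbert's lemniscate theorem (see \cite[Theorem 5.1]{LY}), which is the present lemma for compact $L$, gives a polynomial $p$ with $|p|<1$ on $L_b$ and $|p|>1$ on $X$.

Let $\widehat X$ be the union of $X\cup L_b$ and its holes. This set is disjoint from $L_u$, so $L_u\cup\widehat X$ is an Arakelyan set. Approximate the function equal to $p$ on $\widehat X$ and to $0$ on $L_u$.
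\end{proof}

For $t>0$, $k\geq1$, $Y\subset\C$ and a nonconstant entire function $g$, put
\[ \Sigma_k(g,Y):=\sup_{w\in\C}\ \sum_{z\in Y,\ g^k(z)=w}|(g^k)'(z)|^{-t}\in[0,\infty]. \]
If $g(Y)\subset Y$, this is submultiplicative in $k$. We say that $g$ is \emph{$t$-thin} on a compact set $X$ if $\Sigma_k(g,\Lambda(g,X))<1$ for some $k$. In this case $|(g^k)'|>1$ on $\Lambda(g,X)$. The property passes to every compact $X'$ with $\Lambda(g,X')\subset\Lambda(g,X)$.

\begin{lem}[Semicontinuity]\label{lem:usc}
Let $Y$ be compact, and suppose that each neighborhood of $Y$ contains $Y_j$ for large $j$. If $g_j^k\to g^k$ uniformly near $Y$, then $\limsup_j\Sigma_k(g_j,Y_j)\le\Sigma_k(g,Y)$.
\end{lem}
\begin{proof}
We may assume that $g^k$ has no critical point in $Y$. It is enough to estimate the sums at points $w_j$ converging to some $w\in\C$. The solutions of $g_j^k(z)=w_j$ in $Y_j$ accumulate only at the finitely many solutions of $g^k(z)=w$ in $Y$. By Hurwitz's theorem there is at most one near each of these, and the derivatives converge.
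\end{proof}

\begin{lem}[Thinness and dimension]\label{lem:dim}
If $g$ is $t$-thin on $X$, then $\Hc^t(\Lambda(g,X))=0$.
\end{lem}
\begin{proof}
Let $\Lambda:=\Lambda(g,X)$. By Lemma \ref{lem:usc}, there are $k$ and a compact neighborhood $X'$ of $X$ with $\theta:=\Sigma_k(g,\Lambda(g,X'))<1$. Since $g^k$ is expanding on $\Lambda$, there is $r>0$ with the following property. For all $z\in\Lambda$ and $n\ge1$, the disk $D(g^{kn}(z),4r)$ pulls back univalently along the orbit of $z$, and all its pullbacks lie in $X'$.

Cover $\Lambda$ by finitely many disks $D(w_i,r)$ with $w_i\in\Lambda$. Then $\Lambda$ is covered by sets $\psi(D(w_i,r))$, where $\psi$ is a branch of $g^{-kn}$ on $D(w_i,3r)$ and $\psi(w_i)\in\Lambda(g,X')$. By Koebe's theorem, the $t$-th powers of their diameters sum to at most $C\theta^n$.
\end{proof}

From now on fix $\eps>0$ and set $t_m:=1+\eps/(m+1)$. We call $g$ \emph{thin} on $X$ if it is $t_m$-thin on $X\setminus D(0,m)$ for each integer $m\geq0$. Only finitely many of these conditions are nontrivial.

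\section{Proof of Theorem \ref{thm:main}}

We first show how to enlarge the set on which a function is thin, while hardly changing the function on a given closed set.

\begin{prop}[Approximation by thin maps]\label{prop:thin}
Let $L\neq\emptyset,\C$ be an Arakelyan set with finitely many components. Let $R\subset\inn R'$ be closed rectangles, let $\rho>0$, and let $g$ be a nonconstant entire function. Suppose that
\begin{enumerate}
\item[(i)] $g$ is thin on $L\cap R'$;
\item[(ii)] for each $z\in\partial L\cap R'$ there is $k\geq1$ with $g^k(z)\notin R'$ and $g^j(z)\in\inn L$ for $0<j<k$;
\item[(iii)] $|g|>\rho$ on $L\cap\partial R$.
\end{enumerate}
Then $g$ is a uniform limit on $L$ of entire functions $f$ such that $f$ is thin on $R'$, and $|f|>\rho$ on the boundary of some finite union $E$ of closed rectangles with $R\subset E\subset\inn R'$.
\end{prop}

\begin{proof}
Choose $\rho'>\rho$ and a compact neighborhood $B\subset\inn R'$ of $\partial R$ such that $|g|>\rho'$ on $L\cap B$. By (ii) and compactness, there are $\eta>0$ and an open set $U\supset L$ such that $|g|>\rho'$ on $U\cap B$ and
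\begin{equation}\label{eq:leave}
\parbox{.8\textwidth}{if $z\in (U\cap R')\setminus L$ and $|f-g|\le\eta$ on $L\cup\{z\}$, then the $f$-orbit of $z$ leaves $R'$.}
\end{equation}
Lemma \ref{lem:lemniscate} gives a nonconstant entire function $P$ with $\sup_L|P|<1$ and $|P|>1$ on $R'\setminus U$. Multiply $P$ by a constant close to $1$, so that $\Gamma:=\{|P|=1\}$ avoids the critical points of $P$ and the $g$-orbits of all critical points of $g$. This is possible because these sets are countable. We claim that
\[ f_N(z):=g(z)+P(z)^N \]
has the required properties for large $N$. Note that $f_N\to g$ uniformly on $L$, and locally uniformly on the neighborhood $\{|P|<1\}$ of $L$.

\emph{Points outside $L$.} Let $\Lambda_N:=\Lambda(f_N,R')$ and $z\in\Lambda_N\setminus L$. Since $f_N(z)\in R'$, we have $|P(z)|^N\le C$, so $z\in U$ if $N$ is large. Then $|P(z)|^N>\eta$ by \eqref{eq:leave}. Hence such points accumulate only on $\Gamma$ as $N\to\infty$, and
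\[ |f_N'(z)|\ge N\eta\,|P'(z)/P(z)|-|g'(z)|\ge cN. \]
For $w\in R'$, the equation $f_N=w$ has at most $CN$ solutions in $R'$. This follows from Jensen's formula, centered at a point where $|P|>1$. So for $t>1$,
\begin{equation}\label{eq:outside}
\Sigma_1(f_N,\Lambda_N\setminus L)\le CN^{1-t}\to0 .
\end{equation}

\emph{Points in $L$.} We claim that $|f_N'|\ge c$ on $\Lambda_N\cap L$ for large $N$. Otherwise, along a subsequence, points of $\Lambda_N\cap L$ converge to a critical point $z$ of $g$. All limit points of the sets $\Lambda_N$ lie in $(L\cup\Gamma)\cap R'$, and the orbit of $z$ avoids $\Gamma$. By induction, each $g^j(z)$ is such a limit point and belongs to $L$. So $z\in\Lambda(g,L\cap R')$, contradicting (i).

By Hurwitz's theorem, the number of solutions of $f_N=w$ in $L\cap R'$ is bounded independently of $w$ and of large $N$. Together with \eqref{eq:outside}, this gives
\begin{equation}\label{eq:onestep}
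\Sigma_1(f_N,\Lambda_N)\le C_0
\end{equation}
for some $C_0\geq 1$ and all large $N$.

\emph{Thinness.} Fix $m$, and let $X:=R'\setminus D(0,m)$ and $t:=t_m$. Let $Y_{N,p}$ be the set of $z\in\Lambda(f_N,X)$ with $f_N^j(z)\in L$ for $0\le j<p$. By (i), there is $k$ with $\Sigma_k(g,\Lambda(g,L\cap X))<1/2$. As $N,p\to\infty$, the sets $Y_{N,p}$ accumulate only on $\Lambda(g,L\cap X)$. So Lemma \ref{lem:usc} gives $p$ such that $\Sigma_k(f_N,Y_{N,p})<1/2$ for all large $N$.

Let $M:=qk+p$, where $2^{-q}C_0^p<1/2$. Splitting orbits into $q$ blocks of length $k$ and one of length $p$, we get $\Sigma_M(f_N,Y_{N,M})<1/2$. Every other point of $\Lambda(f_N,X)$ lies outside $L$ at one of the times $0,\dots,M-1$. By \eqref{eq:outside} and \eqref{eq:onestep}, these points contribute at most $MC_0^{M-1}CN^{1-t}$. Hence $\Sigma_M(f_N,\Lambda(f_N,X))<1$ for large $N$.

\emph{The set $E$.} Let $Z_N:=\{z\in B:|f_N(z)|\le\rho\}$. For large $N$ we have $Z_N\subset U$, and so $\rho'-\rho\le|P|^N\le C$ on $Z_N$. Thus these sets accumulate only at points $a\in\Gamma$ with $|g(a)|\geq\rho'$.

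Take a small disk around such a point, on which $P$ has a univalent logarithm. On the part of $Z_N$ in this disk, the values $P(z)^N$ lie in a fixed closed disk around $-g(a)$ that omits $0$. So $N\log P$ has bounded oscillation on every connected subset of that part. It follows that the components of $Z_N$ have diameters tending uniformly to zero.

For large $N$, therefore, no component of $Z_N$ meets both $\partial R$ and $\partial B$. Hence some relatively open and closed subset $Y$ of $Z_N$ contains $Z_N\cap\partial R$ and misses $\partial B$. Let $Y'\subset B$ be a finite union of closed squares with $Y\subset\inn Y'$ and $Y'\cap Z_N=Y$. Then $E:=R\cup Y'$ is as required.
\end{proof}

\subsection*{The framework of the construction}

An \emph{island} is a closed square with sides parallel to the axes. A \emph{road} is a closed set $V$ homeomorphic to $\R\times[0,1]$, with piecewise smooth boundary and bounded imaginary parts, that is \emph{straight beyond $x$} for some $x$. This means that $V\cap\{|\re z|\ge x\}$ has two components, each being the region between two graphs over $[x,\infty)$ or over $(-\infty,-x]$.

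Let $W$ be a finite union of disjoint roads and islands. Then
\begin{equation}\label{eq:ara}
\parbox{.8\textwidth}{$W\cup R(x,y)$ is an Arakelyan set, provided that each road meeting $R(x,y)$ lies in $\{|\im z|<y\}$ and is straight beyond $x$.}
\end{equation}
Indeed, it consists of a rectangle to which disjoint half-strips and squares are attached along connected sets, together with some separate roads and squares.

Stage $n$ of the construction adds the islands and roads of \emph{generation $n$}. The roads lie in a horizontal strip $Q_n$ and are of three kinds.
\begin{itemize}
\item The \emph{highway} $H_n$ is mapped over $Q_{n+1}$. Thus $H_0,\dots,H_n$ carry points from $Q_0$ to $Q_{n+1}$.
\item Each \emph{lane} contains a small Jordan domain, its \emph{room}. The rooms hold the orbits that we are following.
\item Two \emph{walls} enclose the lanes.
\end{itemize}
Lanes and walls are sent to $Q_0$ and then travel along the highways. The rooms remain far from the origin on this trip, while long stretches of the lanes and walls pass through a fixed disk. The islands collect new orbits to be followed.

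At the start of stage $n$ we have an integer $x_n\ge10$ and a rational number $\kappa_n\in(0,1/4]$. We put $y_n:=10x_n$ and
\begin{gather*}
R_n:=R(x_n,x_n),\qquad R_n':=R(x_n+1,x_n+1),\\
Q_n:=S_{20}+iy_n,\qquad M_n:=\{|\im z-y_n|<1-2\kappa_n\}.
\end{gather*}
We also have a point $q_n$ with $\im q_n=y_n$, an entire function $f_n$, and a set $L_n$. Let $W_n$ be the union of the roads and islands of generations less than $n$. The following will hold.
\begin{enumerate}
\item[(I1)] These roads and islands are disjoint. The islands lie in $\inn R_n$. The roads lie in $\{|\im z|<x_n\}$ and are straight beyond $x_n$.
\item[(I2)] $L_n$ is an Arakelyan set with finitely many components, $\partial L_n$ has dimension one, and $R_n\cup W_n\subset L_n\subset\inn R_n'\cup W_n$.
\item[(I3)] $f_n$ is thin on $X_n:=L_n\cap R_n'$, and $|f_n|>2x_n$ on $\partial L_n$.
\end{enumerate}
We begin with $x_0:=10$, $\kappa_0:=1/4$, $q_0:=iy_0$, $L_0:=R_0$ and $f_0(z):=z+100$.

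Let $L_n^+$ be the union of $L_n$ with the roads and islands of generation $n$. We will extend $f_n|_{L_n}$ to a function $\phi_n$ on $L_n^+$, and choose a tolerance $\eta_n>0$, where $\eta_0\le1/10$ and $\eta_n\le\eta_{n-1}/2$. An entire function $f$ is \emph{$n$-admissible} if $|f-\phi_n|\le\eta_n$ on $L_n^+$. Such functions will have the properties (P1)--(P6) of Step 5. Finally, we will arrange that
\begin{equation}\label{eq:next}
L_n^+\subset L_{n+1}\qquad\text{and}\qquad |f_{n+1}-\phi_n|\le\eta_n/2\ \text{ on }L_n^+.
\end{equation}
Consequently $f_n$, and every $n$-admissible function, is $k$-admissible for all $k<n$. We may therefore use (P1)--(P6) for earlier stages. All these functions are nonconstant, being close to $f_0$ on $R_0$.

\subsection*{Stage $n$ of the construction}

\emph{Step 1: Constants.} Let
\[ b_n:=1+\max\{|f_n^j(z)|: |z|\le n,\ 0\le j\le(n+2)^2\}. \]
By compactness, there is $\delta_n\in(0,1)$ such that
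\begin{equation}\label{eq:delta}
\Hc^1_\infty\bigl(\{z:|z|\le n,\ |f_n^j(z)-w|\le3\delta_n\}\bigr)\le2^{-n}
\end{equation}
for all $w\in\C$ and $0\le j\le(n+2)^2$.

Put $d:=b_n+|q_n|+20$, define $s>0$ by $\cosh s=e^d$, and let
\[ G(u):=q_n+10i+d-\log(1+i\sinh u),\qquad u\in S_1. \]
On $S_1$ the function $1+i\sinh u$ is injective and omits $(-\infty,0]$; we use the principal logarithm. So $G$ is injective, with $6<\im G-y_n<14$. Its derivative has no zeros and tends to $\mp1$ as $\re u\to\pm\infty$. Moreover,
\begin{equation}\label{eq:G}
|G(0)|\ge b_n+10,\qquad |G(\pm s)-q_n|\le 10+\pi/2<12.
\end{equation}
Thus $G(\R)$ is a U-shaped curve that passes twice near $q_n$ and turns far away.

\smallskip
\emph{Step 2: New orbits and islands.} By (P5), $|f_n(z)|>2|z|$ on $W_n\setminus\inn R_n$. Since $R_n'\subset D(0,2x_n)$, this and (I3) show that $f_n(\partial X_n)$ misses $R_n'$. Hence
\begin{equation}\label{eq:interior}
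\Lambda(f_n,X_n)\subset\inn X_n.
\end{equation}

Furthermore, an orbit that stays in $L_n$ must stay in $X_n$. Otherwise, by the same inequality, it would remain in the roads of $W_n$ from some time on. But an orbit through a road of generation $k$ later meets $S_{31}+iy_{k+1}$, by (P3) and \eqref{eq:model}. Only roads of generation $k+1$ meet that strip. So the generation would increase indefinitely, which is impossible.

By Lemma \ref{lem:dim}, for each $m\le n$ there is an open set
\[ O_{n,m}\supset\Lambda(f_n,X_n\setminus D(0,m))\quad\text{with}\quad\Hc^{t_m}_\infty(O_{n,m})<2^{-n}. \]
Choose $p$ so large that, for each $m\le n$, every point whose iterates up to time $p$ lie in $X_n\setminus D(0,m)$ belongs to $O_{n,m}$. By \eqref{eq:interior}, there is an open set $\Omega\supset\Lambda(f_n,X_n)$ with $f_n^j(\overline\Omega)\subset\inn X_n$ for $0\le j\le p$.

Consider the union of $\partial L_n$, the curve $G(\R)$, and all horizontal and vertical lines with rational coordinates. This set and its iterated preimages under $f_n$ have dimension one. So they lie in an open set $O_n$ with $\Hc_\infty^{t_n}(O_n)<2^{-n}$. Define
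\[ K_n:=R_n\setminus(\Omega\cup O_n). \]
This set is compact and totally disconnected. Each of its points eventually leaves $L_n$, and lies in $\inn L_n$ until it does. The exit time is thus locally constant, and divides $K_n$ into finitely many compact \emph{pieces}.

The set $K'$ of exit points is compact and avoids $L_n$, $G(\R)$ and the rational lines. Hence $K'\cap M_n$ and $K'\setminus M_n$ are both compact. Cover $K'\setminus M_n$ by the interiors of finitely many disjoint islands that avoid $L_n$, $\overline{M_n}$, $G(\R)$ and the two lines $\im z=y_n\pm(1-3\kappa_n/2)$. Slightly shrunken squares of a fine rational grid will do. These are the islands of generation $n$.

\smallskip
\emph{Step 3: Rooms and the highway.} By (P6), each piece $K$ of $K_0,\dots,K_{n-1}$ has a time $\tau_n=\tau_n(K)$ with $f_n^{\tau_n}(K)\subset M_n$. Let $Z$ be the union of these images and $K'\cap M_n$. It is compact and totally disconnected, because a nonconstant holomorphic map is locally injective off a discrete set.

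So $Z$ is covered by the interiors of finitely many disjoint closed polygonal Jordan domains $B_i\subset M_n$ of diameter less than $\delta_n$. These are the rooms. Choose compact sets $B_i'\subset\inn B_i$ whose interiors still cover $Z$, and points $p_i\in B_i'$. Let $a$ be an upper bound for the hyperbolic diameters of the sets $B_i'$ in $\inn B_i$.

For large $\ell$ and small $\sigma>0$, consider
\[ u(\zeta):=\sigma\zeta+s\tanh(\zeta/\ell),\qquad\chi_n:=G\circ u,\qquad H_n:=\chi_n(S_{30}). \]
On $S_{30}$ we have $\re u'\ge\sigma$, so $u$ is injective there. Also $|u'|\le\sigma+2s/\ell$ and $|\im u|\le30\sigma+s\tan(30/\ell)$. Using \eqref{eq:G}, we can fix $\ell$ so large that the following hold on $S_{30}$ for all sufficiently small $\sigma$.
\begin{enumerate}
\item[(H1)] $\chi_n$ is injective, $0<\inf|\chi_n'|\le\sup|\chi_n'|\le1/10$, and $\chi_n'(\zeta)\to\mp\sigma$ as $\re\zeta\to\pm\infty$. Hence $H_n$ is a road in $Q_n$. It is so close to $G(\R)$ that it misses the islands.
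\item[(H2)] $|\chi_n(\zeta)|>b_n+1$ if $|\re\zeta|\le a$.
\item[(H3)] $|G(s\tanh(\zeta/\ell))-q_n|<12$ if $|\re\zeta|\ge\ell^2-1$.
\end{enumerate}

\smallskip
\emph{Step 4: Lanes and walls.} Join each room to the left and right ends of $M_n$ by two polygonal arcs in $M_n$ that are eventually horizontal, keeping the resulting sets pairwise disjoint. To do so, move the rooms to small squares at different heights by a compactly supported piecewise linear homeomorphism of $M_n$, and pull back horizontal rays.

Thicken the arcs into narrow bands whose widths tend to zero at infinity. This gives disjoint roads $V_i\subset M_n$ with $B_i\subset V_i$, the lanes. Each band is to pass through a rectangular neck of fixed length before it leaves the $\delta_n$-neighborhood of $B_i$. We may take these necks as narrow as we please.

Let $\Psi:V_i\to S_1$ be a homeomorphism, conformal in the interior and taking ends to ends, with $\re\Psi(p_i)=0$. By the Schwarz--Pick lemma,
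\begin{equation}\label{eq:room}
|\re\Psi|\le a\quad\text{on }B_i'.
\end{equation}
Ahlfors' distortion theorem \cite[Chapter 4]{A} says that, across a portion of the road with parallel cross-sections of width $\theta(x)$, the function $\re\Psi$ changes by at least $2\int dx/\theta(x)-C$, with an absolute constant $C$. So, if the necks are narrow enough, then $|\re\Psi|\ge\ell^2$ at all points of $V_i$ at distance more than $\delta_n$ from $B_i$.

The two walls are
\[ \Bigl\{z:\ \bigl|\im z-y_n\mp(1-3\kappa_n/2)\bigr|\le\frac{\omega}{1+|\re z|}\Bigr\}, \]
where $0<\omega<\kappa_n/2$ is so small that they miss the islands. We map each wall onto $S_1$ in the same way, again calling the map $\Psi$. This time we normalize by a real translation so that $\re\Psi(z)\ge\ell^2$ whenever $|z|\le b_n$.

Since the widths tend to zero, Ahlfors' theorem also gives
\begin{equation}\label{eq:super}
|\Psi(z)|/|z|\to\infty\quad\text{as $z\to\infty$ in a lane or wall.}
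\end{equation}

Choose $\lambda\ge\ell^2$ such that $|\re\Psi(z)|\le\lambda$ at all points of the lanes and walls with $|z|\le b_n$. Using (H3), we now fix $\sigma$ so small that, on $S_{30}$,
\begin{equation}\label{eq:low}
|\chi_n(\zeta)-q_n|\le13\quad\text{if }\ell^2-1\le|\re\zeta|\le\lambda+1.
\end{equation}
Finally, choose a rational $\kappa_{n+1}\in(0,1/4]$ such that $|\im\Psi|\le1-3\kappa_{n+1}$ on every $B_i'$.

\smallskip
\emph{Step 5: The model.} The number $x_{n+1}$, and with it $y_{n+1}$, will be fixed in a moment. We set $q_{n+1}:=\ell^2+iy_{n+1}$ and
\begin{equation}\label{eq:model}
\phi_n:=\begin{cases}
f_n&\text{on }L_n,\\
iy_{n+1}&\text{on the new islands},\\
\chi_n^{-1}+iy_{n+1}&\text{on }H_n,\\
\alpha_n\circ\chi_n\circ\Psi&\text{on the new lanes and walls}.
\end{cases}
\end{equation}
Here $\alpha_n:Q_n\to Q_0$ is the following branch of $f_n^{-n}$.

For $k<n$, the map $f_n\circ\chi_k-iy_{k+1}$ is within $1/10$ of the identity on $S_{30}$. Its derivative is therefore within $1/10$ of $1$ on $S_{29}$, and it has an inverse branch $S_{20}\to S_{21}$. This gives a branch
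\[ \beta_k:Q_{k+1}\to\chi_k(S_{21})\subset Q_k \]
of $f_n^{-1}$ with $|\beta_k'|\le1/2$. By \eqref{eq:low} for stage $k$, we have $|\beta_k(q_{k+1})-q_k|\le13$. Put $\alpha_n:=\beta_0\circ\dots\circ\beta_{n-1}$, with $\alpha_0$ the identity. Then, for $w\in Q_n$,
\begin{equation}\label{eq:alpha}
|w-q_n|\le26\quad\Longrightarrow\quad|\alpha_n(w)-q_0|\le26.
\end{equation}

By (H1), each $\chi_k$ satisfies $|\re\chi_k(\zeta)|\ge c|\re\zeta|-C$. Hence \eqref{eq:super} gives $|\phi_n(z)|/|z|\to\infty$ on the lanes and walls. On $H_n$ we have $|\re\phi_n(z)|\ge10|z|-C$. Neither estimate depends on $y_{n+1}$. So we can fix an integer $x_{n+1}>y_n+31$ such that (I1) holds for $n+1$, and such that $|\phi_n(z)|>3|z|$ on the new roads when $|\re z|\ge x_{n+1}$.

We claim that, if $\eta_n$ is small enough, every $n$-admissible $f$ has the following properties.
\begin{enumerate}
\item[(P1)] If $|z|\le n$, $j\le(n+2)^2$ and $f^i(z)\in L_n$ for $0\le i<j$, then $|f^j(z)-f_n^j(z)|<\delta_n$. In particular, $|f^j(z)|<b_n$.
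\item[(P2)] If $m\le n$, $z\in R_n\setminus K_n$ and the $f$-orbit of $z$ avoids $D(0,m)$, then $z\in O_n\cup O_{n,m}$.
\item[(P3)] If $z$ lies in a new lane or wall, then $f^{k+1}(z)\in\inn H_k$ for $0\le k\le n$, and $|f^{n+2}(z)-iy_{n+1}-\Psi(z)|<\kappa_{n+1}$.
\item[(P4)] Let $|z|\le b_n$. If $z$ lies in a new wall, or in a new lane at distance more than $\delta_n$ from its room, then $|f(z)-q_0|\le27$.
\item[(P5)] $|f(z)|>2|z|$ on the new roads when $|\re z|\ge x_{n+1}$.
\item[(P6)] Each piece $K$ of $K_0,\dots,K_n$ has a time $\tau_{n+1}$, independent of $f$, such that $f^{\tau_{n+1}}(K)\subset M_{n+1}$ and all earlier images lie in $\inn L_n^+$. For the pieces of $K_0,\dots,K_{n-1}$, moreover, $f^{\tau_n}(K)$ lies in the new rooms, $\tau_{n+1}=\tau_n+n+2$, and $|f^j|>n$ on $K$ for $\tau_n\le j\le\tau_{n+1}$.
\end{enumerate}

Property (P1) follows from the uniform continuity of $f_n$ on compact sets. For (P2), each point of the compact set $\overline\Omega\setminus O_{n,m}$ enters $D(0,m)$ under $f_n$ by time $p$, while staying in $\inn L_n$. This persists under small perturbations on $L_n$. Property (P4) follows from Step 4 and \eqref{eq:alpha}, and (P5) is clear.

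For (P3), the $\phi_n$-orbit of $z$ passes through $\chi_0(S_{21}),\dots,\chi_n(S_{21})$, and
\[ \phi_n^{n+1}(z)=\chi_n(\Psi(z)),\qquad \phi_n^{n+2}(z)=\Psi(z)+iy_{n+1}. \]
Since $\inf|\chi_k'|>0$, Koebe's theorem shows that $\chi_k(S_{22})$ contains a Euclidean neighborhood of $\chi_k(S_{21})$ of fixed radius. The derivative $\phi_n'$ is bounded on $\chi_k(S_{22})$. Hence the first $n+2$ iterates of $f$ converge to those of $\phi_n$ as $\eta_n\to0$, uniformly on the lanes and walls. This proves (P3), and lets us assume also that $|f^{n+1}-\chi_n\circ\Psi|<1$ there.

For (P6), each piece arrives in the interiors of the sets $B_i'$ or of the new islands, and stays in $\inn L_n$ until then. By compactness, this remains true for $f$. We subdivide the pieces of $K_n$ according to which of the two cases occurs. From an island, one step leads to $M_{n+1}$. From $B_i'$, it takes $n+2$ steps, by (P3) and the choice of $\kappa_{n+1}$.

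Finally, if $z\in B_i'$, then $|f^{n+1}(z)|>b_n$ by \eqref{eq:room} and (H2). So (P1) shows that $f(z),\dots,f^{n+1}(z)$ all have modulus greater than $n$. The same holds for all points of $M_n$ and $M_{n+1}$. This proves the claim.

\smallskip
\emph{Step 6: Restoring thinness.} We apply Proposition \ref{prop:thin} repeatedly, first widening the rectangle in unit steps and then making it a square. Let $W:=W_{n+1}$ and $J:=x_{n+1}-x_n$, and define
\[ R^j:=\begin{cases}R(x_n+j,\ x_n+2-1/j)&\text{for }1\le j<J,\\ R(x_n+j,\ x_n+j)&\text{for }j=0,J,J+1.\end{cases} \]
Each rectangle lies in the interior of the next. The first two are $R_n,R_n'$ and the last two are $R_{n+1},R_{n+1}'$. Those with $j<J$ miss $Q_n$. So each $W\cup R^j$ is an Arakelyan set by \eqref{eq:ara}.

Put $\rho_j:=2(x_n+j)$, and note that $R^{j+2}\subset D(0,\rho_j)$ for $j<J$. By (P5) and \eqref{eq:model}, for every $n$-admissible $g$ and $0\le j\le J$,
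\begin{equation}\label{eq:big}
\parbox{.8\textwidth}{$|g|>\rho_j$ on $W\setminus\inn R^j$, except possibly on the new roads when $j<J$.}
\end{equation}
Moreover, each point of a new road reaches $S_{31}+iy_{n+1}$, which misses $R^{J+1}$, and its intermediate iterates lie in $\inn W$.

For $0\le j\le J$ we construct an entire function $g_j$ with $\sup_{L_n^+}|g_j-\phi_n|<\eta_n/2$, and an Arakelyan set $L^j$ with finitely many components and boundary of dimension one, such that
\begin{enumerate}
\item[(A)] $R^j\cup W\subset L^j\subset\inn R^{j+1}\cup W$;
\item[(B)] $g_j$ is thin on $L^j\cap R^{j+1}$;
\item[(C)] $|g_j|>\rho_j$ on $\partial L^j$, except possibly on the new roads when $j<J$.
\end{enumerate}

Let $L^0:=L_n^+$. This is an Arakelyan set, since the new roads and islands are disjoint from each other and from $L_n$. Let $g_0$ approximate $\phi_n$ closely on $L^0$. Then (A) holds, and (C) follows from (I3) and \eqref{eq:big}. An orbit that stays in $L^0\cap R^1$ avoids the new roads and islands, so it stays in $X_n$. Hence (B) follows from (I3), \eqref{eq:interior} and Lemma \ref{lem:usc}.

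Given $g_j$ and $L^j$ with $j<J$, we apply Proposition \ref{prop:thin} with $R:=R^{j+1}$, $R':=R^{j+2}$ and $\rho:=\rho_{j+1}$. Let us check the hypotheses.
\begin{enumerate}
\item[(i)] An orbit that stays in $L^j\cap R^{j+2}$ avoids the new roads, and hence avoids $W\setminus\inn R^j$ by \eqref{eq:big}. So it stays in $L^j\cap R^{j+1}$, and (B) applies.
\item[(ii)] On the new roads this was noted after \eqref{eq:big}. The rest of $\partial L^j$ is mapped outside $R^{j+2}$ by (C).
\item[(iii)] By (A), $L^j\cap\partial R^{j+1}\subset W$. This set meets the new roads only if $j+1=J$. So \eqref{eq:big} applies.
\end{enumerate}

We obtain a function $g_{j+1}$, as close to $g_j$ on $L^j\supset L_n^+$ as we wish, and a set $E$. Let $L^{j+1}$ be the union of $W\cup E$ and its holes. These holes lie in $\inn R^{j+2}$, because $W\cup R^{j+2}$ has none. Thus $L^{j+1}$ is an Arakelyan set with finitely many components, it contains $L^j$, and (A) and (B) hold. Since
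\[ \partial L^{j+1}\subset\partial E\cup(\partial W\setminus\inn R^{j+1}), \]
the boundary has dimension one and (C) holds.

Now $f_{n+1}:=g_J$ and $L_{n+1}:=L^J$ satisfy (I2), (I3) and \eqref{eq:next}. This completes stage $n$.

\subsection*{The limit function}
Since $|f_{n+1}-f_n|\le\eta_n/2$ on $R_n$, the sequence $(f_n)$ converges locally uniformly to an entire function $f$. It is $n$-admissible for every $n$.

\begin{lem}[The walls separate]\label{lem:walls}
If $A\subset I(f)$ is connected and meets $M_n$, then $|\im z-y_n|<1-\kappa_n$ for all $z\in A$.
\end{lem}
\begin{proof}
For $z$ in a wall of generation $n$, put $z_n:=z$ and $z_{k+1}:=f^{k+2}(z_k)$. Let $\Xi$ be the closed set of those $z$ for which $z_k$ lies in a wall of generation $k$ for all $k\ge n$.

Let $z\in\Xi$. By (P3), its orbit stays in $L_k$ until it reaches $z_k$, which takes at most $(k+2)^2$ steps. For large $k$, therefore, $|z_k|<b_k$ by (P1), and $|f(z_k)-q_0|\le27$ by (P4). Hence $\Xi\cap I(f)=\emptyset$.

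Next, consider a path in a wall of generation $n$ that joins its two boundary curves. By (P3), its image under $f^{n+2}$ has a subpath that joins the two boundary curves of a wall of generation $n+1$ within that wall. Repeating this gives nested subpaths, whose intersection contains a point of $\Xi$.

So every path from $M_n$ to $\{|\im z-y_n|\ge1-\kappa_n\}$ meets $\Xi$. The set $A$ lies in a single component of the open set $\C\setminus\Xi$, and this component is path-connected. The claim follows.
\end{proof}

\begin{prop}[Singleton components]\label{prop:singleton}
For each $z\in\bigcup_k K_k$, the set $\{z\}$ is a component of $I(f)$.
\end{prop}
\begin{proof}
Let $z$ belong to a piece of $K_k$, with times $\tau_n$ for $n>k$. By (P6), $z\in I(f)$. Let $A$ be its component, and put $A_n:=f^{\tau_n}(A)$ and $z_n:=f^{\tau_n}(z)$.

The point $z_n$ lies in the room of a lane $V$ of generation $n$. By (P3), $f^{n+2}$ maps $\partial V$ into $\{|\im w-y_{n+1}|>1-\kappa_{n+1}\}$. By Lemma \ref{lem:walls}, this set is disjoint from $A_{n+1}=f^{n+2}(A_n)$. So $A_n$ misses $\partial V$, and $A_n\subset V$.

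Let $w\in A_{k+1}$ and $j_n:=\tau_n-\tau_{k+1}\le(n+2)^2$. Before time $j_n$, the orbit of $w$ stays in lanes and highways contained in $L_n$. So $|f^{j_n}(w)|<b_n$ for large $n$, by (P1). Since $w$ escapes, (P4) shows that $f^{j_n}(w)$ is within $\delta_n$ of the room containing $z_n$ for all large $n$. Using (P1) again, we get
\[ |f_n^{j_n}(w)-z_n|\le3\delta_n\quad\text{for all large }n. \]

By \eqref{eq:delta}, $A_{k+1}$ is thus a countable union of sets of zero length. Being connected, it is a point. As the fibers of $f^{\tau_{k+1}}$ are discrete, $A=\{z\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y_m$ be the set of points outside $\bigcup_kK_k$ whose orbits avoid $D(0,m)$. By (P2), each such point belongs to $O_n\cup O_{n,m}$ for all large $n$. For $n\ge m$ we have $t_n\le t_m$, and hence $\Hc^{t_m}_\infty(O_n\cup O_{n,m})\le2^{1-n}$. So $\Hc^{t_m}(Y_m)=0$.

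For $m=0$, this and Proposition \ref{prop:singleton} prove (i). They also show that the singleton components of $I(f)$ have full measure. Hence $f$ is not a polynomial. Such a component cannot lie in the Fatou set, so the Fatou set is empty.

Now suppose that $z$ lies in a component of $I(f)$ with more than one point. The same is then true of all its iterates, so none of them belongs to $\bigcup_kK_k$. Since $z$ escapes, $z\in\bigcup_jf^{-j}(Y_m)$ for every $m$. Holomorphic preimages do not increase dimension, so the set in (ii) has dimension at most $\inf_m t_m=1$. It contains an unbounded connected set by \cite{RS}, so its dimension is exactly one.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

Let $f\in\B$. After a linear conjugacy, $f(0)$ and the singular values lie in a compact subset of the unit disk. We use the logarithmic change of variable \cite[Section 2]{EL92}. Let $\HH:=\{\re z>0\}$ and $\V:=\{z:|f(e^z)|>1\}$. There is a $2\pi i$-periodic map $F:\V\to\HH$ with $\exp\circ F=f\circ\exp$, and it has the following properties.
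\begin{itemize}
\item Each component $T$ of $\V$, called a \emph{tract}, is disjoint from its translates by nonzero multiples of $2\pi i$. A bounded set meets only finitely many tracts.
\item $F$ is bounded on $\V\cap\{\re z\le r\}$ for every $r$.
\item $F:T\to\HH$ is a conformal isomorphism, and its inverse $\psi_T$ satisfies
\begin{equation}\label{eq:EL}
|\psi_T'(w)|\le4\pi/\re w.
\end{equation}
\end{itemize}
In this section we write $z_n:=F^n(z)$ and $x_n:=\re z_n$, and $T_n$ denotes the tract containing $z_n$. The sequence $T_0T_1\dots$ is the \emph{external address} of $z$.

\begin{lem}[A criterion for uniform escape]\label{lem:criterion}
Suppose that $x_n\to\infty$. Suppose also that, for each finite set $\T$ of tracts, there are only finitely many $n$ with $T_{n+1},\dots,T_{n+4}\in\T$. Then $e^z$ and all its iterated preimages under $f$ satisfy \textup{(b)}.
\end{lem}
\begin{proof}
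Let $\gamma_N^N:=z_N+[0,\infty)$, and let $\gamma_N^n:=\psi_{T_n}(\gamma_N^{n+1})$ for $n<N$, as long as $\gamma_N^{n+1}\subset\HH$. These curves contain $z_n$ and have unbounded real parts.

Given $r>0$, choose $r'\ge r$ such that $\re\zeta\le r$ implies $|F^j(\zeta)|\le r'$ for $1\le j\le4$, whenever this iterate is defined. Let $\T$ consist of the tracts meeting $\{|\zeta|\le r'\}$. Choose $n(r)$ so that, for $n\ge n(r)$, we have $x_n>r'$ and one of $T_{n+1},\dots,T_{n+4}$ is not in $\T$.

We show by downward induction that $\gamma_N^n\subset\{\re\zeta>r\}$ for $n(r)\le n\le N$. This is clear for $n=N$. Suppose that $n<N$ and that $\zeta\in\gamma_N^n$ has $\re\zeta\le r$. If $N-n\le4$, then $F^{N-n}(\zeta)\in\gamma_N^N$ has real part greater than $r'$, which is impossible. Otherwise $F^j(\zeta)\in T_{n+j}$ for $1\le j\le4$, so these four tracts belong to $\T$. This is also impossible.

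Put $k:=n(1)$, and take a Hausdorff limit in the sphere of the closures of the curves $\exp(\gamma_N^k)$ as $N\to\infty$. It is a continuum containing $f^k(e^z)$ and $\infty$. Let $A$ be the component of its finite part that contains $f^k(e^z)$. Then $A$ is closed and unbounded. Moreover $|f^j|\ge e^r$ on $A$ whenever $j+k\ge n(r)$, so $A$ escapes uniformly.

Finally, every component of $f^{-j}(A)$ is unbounded. Otherwise, some Jordan curve disjoint from $f^{-j}(A)$ would surround a point of this set. The image of its interior under $f^j$ would be a bounded open set that meets $A$ and whose boundary misses $A$, which is impossible.
\end{proof}

We now verify the criterion almost everywhere. For a bounded Borel set $B$, let $X_n(B)$ be the set of $z\in B$ for which $x_0,\dots,x_n$ are defined and at least $1000$.

If $z\in X_n(B)$, then by \eqref{eq:EL} the disk $D(z_n,x_n/2)$ pulls back univalently along the orbit of $z$. At each time $j<n$, the pullback lies within $4\pi$ of $z_j$. By Koebe's theorem, these inverse branches have distortion bounded by an absolute constant on $\overline{D(z_n,x_n/4)}$.

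\begin{lem}[Typical orbits do not linger]\label{lem:speed}
We have $\sum_{n}\int_{X_n(B)}x_n^{-4}<\infty$, where integration is with respect to area.
\end{lem}
\begin{proof}
Denote the $n$-th integral by $a_n$. For $n\geq1$, let $a_n'$ be the integral over the subset $X_n'$ where $x_n\le2x_{n-1}$. Then $a_n\le a_n'+a_{n-1}/16$, so it suffices to show that $\sum a_n'<\infty$.

Fix a finite address $\underline s=T_0\dots T_{n-1}$, and put $\psi:=\psi_{T_0}\circ\dots\circ\psi_{T_{n-1}}$. Let $z\in X_n'$ have this address, and write $z_n=x+iy$. By \eqref{eq:EL}, $\psi_{T_{n-1}}$ maps the segment $[1,x]+iy$ to a curve of length at most $4\pi\log(2x_{n-1})\le x_{n-1}/4$. So $\psi$ is defined on this segment.

Koebe's theorem for $\HH$ gives $|\psi_T'(x+iy)|\le x\,|\psi_T'(u+iy)|$ for $1\le u\le2$ and every tract $T$. The remaining branches in $\psi$ have bounded distortion on the curve, so
\[ |\psi'(x+iy)|\le Cx\,|\psi'(u+iy)|\qquad(1\le u\le2). \]
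Let $Y$ be the set of values $y$ that occur for this address, and put $\Delta_{\underline s}:=\psi([1,2]+iY)$. By a change of variables, the contribution of $\underline s$ to $a_n'$ is at most
\[ C\int_{1000}^\infty\frac{dx}{x^2}\int_Y\int_1^2|\psi'(u+iy)|^2\,du\,dy\le C\area(\Delta_{\underline s}). \]

The orbit of a point of $\Delta_{\underline s}$ follows $\underline s$, and first enters $\{\re\zeta\le2\}$ at time $n$. So the sets $\Delta_{\underline s}$, for addresses of all lengths, are pairwise disjoint. They lie in a bounded neighborhood of $B$, and hence their areas have a finite sum.
\end{proof}

\begin{lem}[Repeated visits are rare]\label{lem:visits}
Let $\T$ be a finite set of tracts. Let $E_n$ be the set of $z\in B$ with $x_0,\dots,x_{n+4}\ge2000$ and $T_{n+1},\dots,T_{n+4}\in\T$. Then $\sum_n\area(E_n)<\infty$.
\end{lem}
\begin{proof}
Fix $n$ and put $\mu(z):=\min(x_{n+1},\dots,x_{n+4})$. For $l\in\Z^4$, let $E_{n,l}$ be the set of $z\in E_n$ with $\max_j|l_j|\le\mu(z)/100$. Each $z\in E_n$ belongs to at least $(\mu(z)/100)^4$ of these sets.

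Given $z\in E_{n,l}$, we translate four entries of its address, by setting
\begin{align*}
z'_{n+4}&:=z_{n+4}+2\pi il_4,\\
z'_{n+j}&:=\psi_{T_{n+j}}(z'_{n+j+1})+2\pi il_j&&(j=3,2,1),\\
z'_j&:=\psi_{T_j}(z'_{j+1})&&(j=n,\dots,0).
\end{align*}
By periodicity, this is the orbit of $z':=z_0'$. By \eqref{eq:EL} and induction, $|z_j'-z_j|\le4\pi+\mu(z)/8\le x_j/4$ for $j>n$, and $|z_j'-z_j|\le4\pi$ for $j\le n$. Thus $\mu(z')\le2\mu(z)$ and $z'\in X_{n+4}(B')$, where $B'$ is the closed $4\pi$-neighborhood of $B$.

For fixed $l$, the map $z\mapsto z'$ is injective, and it is the restriction of a holomorphic map on each set of points with a given finite address. By bounded distortion, its derivative is bounded below by an absolute constant. A given point $z'$ arises from at most $|\T|^4$ vectors $l$, since $z'_{n+j}-2\pi il_j$ must lie in a tract of $\T$. Therefore
\[ \area(E_n)\le C\sum_l\int_{E_{n,l}}\mu^{-4}\le C|\T|^4\int_{X_{n+4}(B')}\mu^{-4}\le C|\T|^4\sum_{j=n+1}^{n+4}\int_{X_j(B')}x_j^{-4}. \]
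The right-hand side is summable in $n$ by Lemma \ref{lem:speed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
There are only countably many finite sets of tracts. So, by Lemma \ref{lem:visits} and the Borel--Cantelli lemma, Lemma \ref{lem:criterion} applies to almost every $z$ with $x_n\to\infty$ and $x_n\ge2000$ for all $n$. Each point of $I(f)$ has an iterate of the form $e^z$, where $z$ satisfies these two conditions. Images under $\exp$ and preimages under $f$ of null sets are null, and the theorem follows.
\end{proof}

We end with a consequence of Theorem \ref{thm:main} for prescribed sets.

\begin{cor}[Prescribed singleton components]
Let $X\subset\C$ have packing dimension less than one. Then there is a transcendental entire function $g$ with empty Fatou set such that $\{z\}$ is a component of $I(g)$ for every $z\in X$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main} with $\eps<1-\dim_P X$, and let $N$ be the set of points of $\C$ that are not singleton components of $I(f)$. By the product inequality \cite[Theorem 8.10]{Ma},
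\[ \dim_H(N-X)\le\dim_H(N\times X)\le\dim_HN+\dim_PX<2. \]
So there is $c\in\C$ for which $X+c$ misses $N$. Take $g(z):=f(z+c)-c$.
\end{proof}

\begin{remark}
The bound on the dimension of $X$ is sharp, as a line segment shows.
\end{remark}

\end{document}
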